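\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bQ}{\underline{Q}}
\newcommand{\QHM}{Q_{\mathrm{HM}}}

\begin{document}

\title{On the generic border subrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we treat three questions of Biaggi, Chang, Draisma and Rupniewski. We prove that the generic border subrank in $(\C^n)^{\otimes d}$ is asymptotic to $(\gamma_dn)^{1/(d-1)}$, where $\gamma_d$ is a computable constant defined by an extremal problem. For $d=3$ this is $c\sqrt n$ with $2.897<c<2.906$. We construct tensors of border subrank at least $\lfloor n/2\rfloor$ for which one-parameter subgroups only reach unit tensors of size $O(n^{1/(d-1)})$. We also determine the dimension of the locus of maximal border subrank, exactly for $d=3$ and asymptotically for all $d$.
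\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq 3$. Let $V_n\cong(\C^n)^{\otimes d}$ be the space of $d$-linear forms on $\C^n$, and let $G=GL(n,\C)^d$ act on it by a change of basis in each argument. We write $[n]=\{1,\dots,n\}$ and denote the entries of $T\in V_n$ by $T_x$, $x\in[n]^d$. For $r\leq n$, the \emph{unit tensor} $I_r$ has entry $1$ at $(i,\dots,i)$ for $i\leq r$, and all its other entries are $0$. The \emph{subrank} $Q(T)$ of Strassen \cite{Str} is the largest $r$ such that $I_r$ is obtained from $T$ by a linear substitution in each argument. It counts the independent scalar multiplications that can be embedded in $T$. Allowing limits leads to two further notions.

\begin{definition}
The border subrank $\bQ(T)$ is the largest $r$ with $I_r\in\overline{G.T}$. The Hilbert--Mumford subrank $\QHM(T)$ is the largest $r$ such that $\lim_{t\to0}\lambda(t).T\in G.I_r$ for some one-parameter subgroup $\lambda$ of $G$.
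\end{definition}

We have $Q(T)\leq\QHM(T)\leq\bQ(T)\leq n$. The orbit of $I_r$ is not closed, so the Hilbert--Mumford criterion does not say that the last two notions agree.

The subrank of a generic tensor is known. Derksen, Makam and Zuiddam \cite{DMZ} found its order of growth, and Pielasa, \v{S}afr\'anek and Shatsila \cite{PSS} found its exact value, which is asymptotic to $(dn)^{1/(d-1)}$. Biaggi, Chang, Draisma and Rupniewski \cite{BCDR} proved that the generic border subrank has the same order of growth, and they posed the following questions.

\begin{problem}[\cite{BCDR}, Further questions]\label{problem}
\
\begin{enumerate}[(a)]
\item Can the asymptotic behaviour of the generic border subrank be determined for $d=3$?
\item Can $\bQ(T)$ be strictly larger than $\QHM(T)$?
\item Let $X_n=\{T\in V_n:\bQ(T)=n\}$. For $d=3$, what is the coefficient of $n^3$ in $\dim X_n$?
\end{enumerate}
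\end{problem}

Our answers hold in every order $d$. All implied constants depend only on $d$.

\begin{theorem}\label{t:main}
Let $\gamma_d$ be the constant of Definition \ref{d:gamma}.
\begin{enumerate}
\item[(1).] A generic $T\in V_n$ satisfies
\[
(\gamma_dn)^{\frac1{d-1}}-O\big(n^{\frac1{2d-2}}\big)\leq\QHM(T)\leq\bQ(T)\leq(\gamma_dn)^{\frac1{d-1}}+O(1).
\]
The number $\gamma_d$ is computable, and $d(d-1)\leq\gamma_d\leq d^2$.
\item[(2).] We have $8.393<\gamma_3<8.444$, and so $2.897<\sqrt{\gamma_3}<2.906$.
\item[(3).] For every $n\geq2$ there is $T\in V_n$ with
\[
\bQ(T)\geq\lfloor n/2\rfloor\quad\text{and}\quad\QHM(T)\leq d\,(d^2n)^{\frac1{d-1}}.
\]
\item[(4).] We have $\dim X_n=(1-\frac1d)n^d+O(n^{d-1})$. For $d=3$,
\[
\dim X_n=\frac{2n^3+3n^2-2n}{3}.
\]
\end{enumerate}
\end{theorem}

Parts (3) and (4) settle (b) and (c). Parts (1) and (2) answer (a) with one reservation: we do not have a closed formula for $\gamma_3$. A candidate is given at the end of Section \ref{s:three}.

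\begin{remark}
For $d=3$ the bounds of \cite{BCDR} place the generic border subrank between $2\sqrt n-O(1)$ and $\sqrt{135n}+O(1)$. For general $d$, the results of \cite{BCDR,PSS} place the ratio $\bQ(T)^{d-1}/n$ asymptotically between $d$ and $(d+2)d^d$, and they do not show that it converges. For (c), the lower bound in Part (4) for $d=3$ is due to Chang \cite{Chang}, who states it in projective space. The upper bound in \cite{BCDR} has leading coefficient $26/27$. The analogue of (b) for symmetric tensors under the action of a single $GL(n,\C)$ has a positive answer by \cite{BDNS}. In that setting the Hilbert--Mumford subrank always equals the subrank, which is false for ordinary tensors.
\end{remark}

Here are two consequences. By Part (1), the generic border subrank exceeds the generic subrank for every $d\geq3$ and all large $n$; in \cite{BCDR} this is shown for $d=3$. Next, every tensor of order three satisfies $\bQ(T)\leq 2Q(T)^2+3Q(T)$, by \cite{CY} and \cite{KMZ}. So the quadratic gap in Part (3) for $d=3$ has the largest possible order.

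The idea behind the proofs comes from the counterexamples of Paul, Sun and Zhang \cite{PSZ} to the numerical criterion for pairs. They take a vector $w_0+w'$, where $w_0$ is explicit and $w'$ is generic in a suitable subspace. The choice of $w_0$ and of the subspace makes a degeneration along an arc $\lambda(t)\exp(tE)$ possible. Genericity rules out all tori at once, because each torus imposes more linear conditions on $w'$ than there are parameters for choosing it. Part (3) is this construction for tensors. For Part (1) we apply the same count to every sub-box of the set of conditions, and we show that it then gives an asymptotically exact criterion. We also use the Cartan decomposition of an arc as in \cite{BCDR}, and the tangent space method of \cite{DMZ}.

\section{Weightings}

A \emph{system} of size $r$ is a family $u=(u^f_i)$ of vectors in $\C^n$, indexed by $f\in[d]$ and $i\in[r]$, such that $u^f_1,\dots,u^f_r$ are linearly independent for each $f$. We define $T[u]\in V_r$ by
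\[
T[u]_x=T(u^1_{x_1},\dots,u^d_{x_d}).
\]
We need two classical facts about $I_r\in V_r$.
\begin{itemize}
\item Its decomposition into $r$ tensors of rank one is unique \cite{Kru}.
\item Its $SL(r,\C)^d$-orbit is closed. This follows from \cite{KN}, since its slices in each direction are orthonormal. In particular, some homogeneous invariant of positive degree does not vanish at $I_r$.
\end{itemize}
Call a tensor in $V_r$ \emph{unstable} if a one-parameter subgroup of $SL(r,\C)^d$ drives it to $0$. By the second fact, a tensor is not unstable if its $SL(r,\C)^d$-orbit closure contains a nonzero multiple of $I_r$.

\subsection{One-parameter subgroups}
An \emph{array} of size $r$ is a family of real numbers $b=(b^f_i)$, with $f\in[d]$ and $i\in[r]$. We call the pair $(f,i)$ a \emph{vertex} of weight $b^f_i$ in the $f$-th factor. We put
\[
b(x)=\sum_{f=1}^d b^f_{x_f},\qquad P(b)=\{x\in[r]^d:b(x)\leq0\}.
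\]
A \emph{weighting} is an array $a$ with $a(i,\dots,i)=0$ for all $i$. It is \emph{regular} if it is integral and $a(x)\neq0$ for every $x$ off the diagonal.

\begin{lemma}\label{l:weighting}
Let $a$ be a weighting of size $r$. Then $|P(a)|\geq r^d/d$, and there is a regular weighting $a'$ with $P(a')\subset P(a)$.
\end{lemma}

\begin{proof}
The values of $a$ on the $d$ cyclic shifts of any $x$ add up to zero, so one of the shifts lies in $P(a)$. This gives the first claim. For $x$ off the diagonal, $a\mapsto a(x)$ is a nonzero linear form on the space of weightings. Choose a rational weighting close to $a$ on which none of these forms vanishes, and clear denominators.
\end{proof}

\begin{lemma}\label{l:HM}
We have $\QHM(T)\geq r$ if and only if there are a system $u$ and a regular weighting $a$, both of size $r$, such that
\begin{equation}\label{e:HM}
T[u]_x=(I_r)_x\quad\text{for all }x\in P(a).
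\end{equation}
\end{lemma}

\begin{proof}
Suppose \eqref{e:HM} holds. Extend each family $u^f$ to a basis, give $u^f_i$ the weight $a^f_i$, and give the new vectors a large positive weight. The corresponding one-parameter subgroup takes $T$ to $I_r$ in these bases.

For the converse, note that \eqref{e:HM} is preserved when we pass to a subset of $[r]$. So we may assume that $\QHM(T)=r$ and, after a change of basis, that $\lambda(t).T\to I_r$. Then $\lambda$ fixes $I_r$. By uniqueness of the decomposition and connectedness of $\C^*$, it fixes each of the $r$ summands. In each argument, the first $r$ coordinate functions are therefore eigenvectors of $\lambda$. Extend them to an eigenbasis of the dual space, and let $u^f_1,\dots,u^f_r$ be the first $r$ vectors of the dual basis. Then $(\lambda(t).T)[u]_x=t^{a(x)}T[u]_x$ for a weighting $a$, and convergence to $I_r$ gives \eqref{e:HM}. By Lemma \ref{l:weighting} we may replace $a$ by a regular weighting.
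\end{proof}

\subsection{Densities}
A \emph{box} is a product $J=J_1\times\dots\times J_d$ of non-empty subsets of $[r]$. We write $\|J\|=|J_1|+\dots+|J_d|$ for its number of vertices. The \emph{density} of $P\subset[r]^d$ is
\[
\delta(P)=\max_J\frac{|P\cap J|}{\|J\|}.
\]

\begin{definition}\label{d:gamma}
Let $\rho(r)$ be the minimum of $\delta(P(a))$ over all weightings $a$ of size $r$. We set
\[
\rho=\inf_{r\geq1}\frac{\rho(r)}{r^{d-1}},\qquad\gamma_d=\frac1\rho.
\]
\end{definition}

Taking $J=[r]^d$ and using Lemma \ref{l:weighting}, we get $\rho\geq1/d^2$. Thus $\gamma_d\leq d^2$.

A \emph{matching} in $P$ is a subset no two of whose elements share a vertex. A \emph{fractional matching} is a non-negative function on $P$ whose sum over the elements containing any given vertex is at most $1$. Its \emph{size} is the sum of all its values. For an array $b$ of size $r$, let $b^{(q)}$ be the array of size $qr$ obtained by repeating each index $q$ times.

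\begin{lemma}\label{l:density}
Let $b$ be an array of size $r$.
\begin{enumerate}[(i)]
\item If $P(b)$ contains a matching of size $s$, then $\delta(P(b))\geq\rho(s)$.
\item $\delta(P(b^{(q)}))=q^{d-1}\delta(P(b))$.
\item If $P(b)$ has a fractional matching of size $r$, then $\delta(P(b))\geq\rho\,r^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Keep only the vertices of the matching, and number them so that the matching is the diagonal. Then raise the weights in the last factor until the array is a weighting. Neither step increases the density.

(ii) Taking preimages of boxes gives the inequality $\geq$. For the other inequality, consider
\[
F(y)=\sum_{x\in P(b)}\prod_fy^f_{x_f}-\delta(P(b))\sum_{f,i}y^f_i.
\]
This function is affine in each variable and non-positive on $\{0,1\}^{dr}$, so it is non-positive on $[0,1]^{dr}$. Given a box in $[qr]^d$, let $y^f_i$ be the proportion of the copies of $(f,i)$ that it contains. Then $F(y)\leq0$ is the required inequality.

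(iii) We may take the fractional matching to be rational, with common denominator $q$. It then lifts to a matching of size $qr$ in $P(b^{(q)})$. Now apply (i) and (ii).
\end{proof}

\begin{lemma}\label{l:limit}
For every $s\geq1$ we have $\rho\,s^{d-1}\leq\rho(s)\leq\rho\,(\sqrt s+2d+1)^{2d-2}$.
\end{lemma}

\begin{proof}
The first inequality holds by definition. For the second we group and round, as is usual in bin packing. Let $p=\lceil\sqrt s\rceil+2d$ and $\varepsilon>0$. By Lemma \ref{l:density}(ii), for some $q$ there is a weighting $a$ of size $pq$ with $\delta(P(a))\leq(\rho+\varepsilon)(pq)^{d-1}$. In each factor, sort the vertices by increasing weight and cut them into $p$ consecutive blocks of size $q$. Let $b^f_j$ be the largest weight in the $j$-th block of the $f$-th factor. After renumbering we have $P(b^{(q)})\subset P(a)$, so
\[
\delta(P(b))\leq(\rho+\varepsilon)p^{d-1}.
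\]

At least $(p-d)q$ of the diagonal elements of $a$ avoid the first block of every factor. If such an element lies in the blocks $j_1,\dots,j_d$, then $(j_1-1,\dots,j_d-1)\in P(b)$. Giving each of them mass $1/q$, we obtain a fractional matching of size at least $p-d$ in $P(b)$. The linear program for fractional matchings has $dp$ constraints besides non-negativity, so it has an optimal solution with at most $dp$ nonzero values. Multiply this solution by $p$ and round down. The result lifts to a matching in $P(b^{(p)})$ of size at least $p(p-d)-dp\geq s$. Lemma \ref{l:density} now gives $\rho(s)\leq(\rho+\varepsilon)p^{2d-2}$.
\end{proof}

For each $s$ there are finitely many sets $P(a)$, and they can be listed by linear programming. So $\rho(s)$ is computable, and Lemma \ref{l:limit} shows that $\gamma_d$ can be computed to any prescribed precision.

\section{The case of generic tensors}

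Part (1) of Theorem \ref{t:main} rests on the following statement.

\begin{proposition}\label{p:generic}
Let $T\in V_n$ be generic and let $1\leq r\leq n$.
\begin{enumerate}[(i)]
\item If $\bQ(T)\geq r$, then $\rho\,r^{d-1}\leq n+r$.
\item If $\rho(r)+2r\leq n$, then $\QHM(T)\geq r$.
\end{enumerate}
\end{proposition}

Indeed, (i) first gives $\bQ(T)=O(n^{1/(d-1)})$, and substituting this back gives $\bQ(T)\leq(\gamma_dn)^{1/(d-1)}+O(1)$. By Lemma \ref{l:limit} we have $\rho(r)+2r=\rho\,r^{d-1}(1+O(r^{-1/2}))$, so (ii) gives the lower bound for $\QHM(T)$. The only remaining claim of Part (1) is $\gamma_d\geq d(d-1)$, which is proved in Section \ref{s:construction}.

\subsection{The upper bound}
Here we prove Proposition \ref{p:generic}(i). Since $I_r\in\overline{G.T}$, there is an arc $g(t)\in G(\C((t)))$ with $g(t).T\to I_r$. So there is a system $v(t)$ of size $r$ over $\C((t))$ with $T[v(t)]\to I_r$. View $v^f(t)$ as an $n\times r$ matrix and write its Smith normal form as
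\[
v^f(t)=u^f(t)\operatorname{diag}(t^{b^f_1},\dots,t^{b^f_r})\,h^f(t).
\]
Here $h^f(t)\in GL(r,\C[[t]])$, and $u^f(t)$ is a matrix over $\C[[t]]$ whose value at $0$ has rank $r$. Let $u=u(0)$, and let $S\in V_r$ be the tensor obtained from $I_r$ by the substitutions $h^f(0)^{-1}$. Then $t^{b(x)}T[u(t)]_x\to S_x$ for all $x$. It follows that $S$ is supported on $P(b)$, and that
\begin{equation}\label{e:arc}
T[u]_x=0\ \text{ if }b(x)<0,\qquad T[u]_x=S_x\ \text{ if }b(x)=0.
\end{equation}

\noindent$\bullet$ \emph{We have $\delta(P(b))\geq\rho\,r^{d-1}$.}
By Lemma \ref{l:density}(iii) it suffices to find a fractional matching of size $r$. Suppose there is none. Then the vector $(1/r,\dots,1/r)\in\mathbb R^{dr}$ is not in the convex hull of the incidence vectors of the elements of $P(b)$. A separating hyperplane gives an integral array $c$ with $\sum_ic^f_i=0$ for each $f$ and $c(x)>0$ on $P(b)$. Hence $S$ is unstable. This is impossible, because $S$ lies in the $GL(r,\C)^d$-orbit of $I_r$.

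\medskip
\noindent$\bullet$ \emph{We have $\delta(P(b))\leq n+r$.}
Fix subsets $P_0\subset P\subset[r]^d$ and a box $J$ with $|P\cap J|>(n+r)\|J\|$. Consider the tensors $T$ that satisfy \eqref{e:arc} for some $u$, $S$, $b$ with $P(b)=P$ and $\{x:b(x)=0\}=P_0$. The equations \eqref{e:arc} with $x\in P\cap J$ involve only $\|J\|$ of the vectors $u^f_i\in\C^n$ and $\|J\|$ of the columns of the matrices $h^f(0)^{-1}$. These data have $(n+r)\|J\|$ parameters. Once they are fixed, the equations define an affine subspace of $V_n$ of codimension $|P\cap J|$, by the linear independence of the $u^f_i$. So these tensors lie in a proper subvariety of $V_n$. There are finitely many choices of $(r,P_0,P,J)$, and a generic $T$ avoids all the resulting subvarieties.

\medskip
The two inequalities together prove (i).

\subsection{The lower bound}
Here we prove Proposition \ref{p:generic}(ii). By Lemma \ref{l:weighting} there is a regular weighting $a$ of size $r$ such that $P=P(a)$ has density $\rho(r)$. Let
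\[
\mathcal A=\{T\in V_n:T_x=(I_r)_x\text{ for all }x\in P\}.
\]
By Lemma \ref{l:HM} it is enough to show that $G\times\mathcal A\to V_n$ is dominant. For this it suffices to find $T\in\mathcal A$ such that the tangent space of $G.T$ at $T$ projects onto $\C^P$.

Write $x[f\to j]$ for the result of replacing the $f$-th coordinate of $x$ by $j$. Replacing $e_i$ by $e_i+\varepsilon e_j$ in the $f$-th argument adds $\varepsilon T_{x[f\to j]}$ to each entry $T_x$ with $x_f=i$. So if the projection is not onto, there is a nonzero tensor $\omega\in(\C^r)^{\otimes d}$, supported on $P$, with
\begin{equation}\label{e:cokernel}
\sum_{x:\,x_f=i}\omega_xT_{x[f\to j]}=0\qquad\text{for all }f\in[d],\ i\leq r<j\leq n.
\end{equation}
Let $p_f$ be the rank of the $f$-th flattening of $\omega$, and let $p=\sum_fp_f$. The entries of $T$ that occur in \eqref{e:cokernel} are free coordinates on $\mathcal A$, and different pairs $(f,j)$ involve disjoint sets of entries. For fixed $\omega$, the equations \eqref{e:cokernel} therefore define a subspace of $\mathcal A$ of codimension exactly $(n-r)p$.

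We now count the tensors $\omega$ with given ranks $p_f$. Each of them lies in a product $E_1\otimes\dots\otimes E_d$ with $\dim E_f=p_f$, and the choice of the $E_f$ has fewer than $rp$ parameters. Given the $E_f$, choose $J_f\subset[r]$ such that the coordinate projection $E_f\to\C^{J_f}$ is an isomorphism. Then $\omega$ is determined by its entries in the box $J$, and these vanish outside $P\cap J$. This leaves at most $|P\cap J|\leq\rho(r)p$ parameters. The total is less than
\[
(r+\rho(r))\,p\leq(n-r)\,p.
\]
So for a generic $T\in\mathcal A$ no such $\omega$ exists. This completes the proof of Proposition \ref{p:generic}.

\subsection{A weighting of small density}\label{s:construction}
The examples in \cite{Chang,BCDR} have geometrically growing weights, with all negative weights in one factor. We distribute the negative weights evenly over the factors.

\begin{lemma}\label{l:construction}
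We have $\rho\leq\theta_d\leq\frac1{d(d-1)}$, where
\[
\theta_d=\max_{1/d\leq\xi\leq1}\ \frac1{d\xi}\left(\xi^d-\frac{d-1}d\Big(\frac{d\xi-1}{d-1}\Big)^d\right).
\]
\end{lemma}

\begin{proof}
Let $r=dq$ and $M=d^2$. Label the factors by $\mathbb Z/d$, and use $[q]\times\mathbb Z/d$ as the index set. We define a weighting by
\[
a^f_{(l,g)}=\begin{cases}M^l&\text{if }f\neq g,\\-(d-1)M^l&\text{if }f=g,\end{cases}
\]
and we call $l$ the \emph{level} of the vertex. Put $\delta=\delta(P(a))$. For a set $X$ of vertices, let $e(X)$ be the number of elements of $P(a)$ whose vertices all lie in $X$. Then $e(X)\leq\delta|X|$ for all $X$, and
\[
e(X\cup X')+e(X\cap X')\geq e(X)+e(X').
\]
Hence the sets with $e(X)=\delta|X|$ are closed under unions. The simultaneous shift of $f$ and $g$ preserves $e$. Taking the union of the shifts of a densest box, we obtain a densest box with the same number $s$ of vertices in every factor. We may assume that these are the $s$ lightest vertices of each factor.

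If $s\leq q$, then $\delta\leq s^{d-1}/d\leq r^{d-1}/d^d\leq\theta_dr^{d-1}$. If $s>q$, the box contains all vertices of level at most $p=\lfloor(s-q)/(d-1)\rfloor$. Consider an element with one positive vertex of level $l\leq p$, whose other vertices have level less than $l$. Its weight is at least $M^l-(d-1)^2M^{l-1}>0$, so it is not in $P(a)$. The number of such elements is
\[
d(d-1)\sum_{l=1}^p\big(d(l-1)\big)^{d-1}=\frac{d-1}d\Big(\frac{ds-r}{d-1}\Big)^d+O(r^{d-1}).
\]
Taking $\xi=s/r$, we get $\delta\leq\theta_dr^{d-1}+O(r^{d-2})$. Letting $q\to\infty$ gives $\rho\leq\theta_d$.

For the second inequality, convexity gives
\[
\Big(\frac{d\xi-1}{d-1}\Big)^d\geq\xi^d-d\,\xi^{d-1}\frac{1-\xi}{d-1}.
\]
So the function being maximized is at most $\frac1d\xi^{d-2}\big(1-\frac{d-1}d\xi\big)$. By the inequality of arithmetic and geometric means,
\[
\xi^{d-2}\cdot(d-1)\Big(1-\frac{d-1}d\xi\Big)\leq\Big(1-\frac{\xi}{d(d-1)}\Big)^{d-1}\leq1.\qedhere
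\]
\end{proof}

\section{The case $d=3$}\label{s:three}

Throughout this section $d=3$, and our aim is Part (2) of Theorem \ref{t:main}. The lower bound for $\gamma_3$ comes from Lemma \ref{l:construction}. We have $36\,\theta_3=\max_{[1/3,1]}h$, where
\[
h(\xi)=27\xi-15\xi^2-9+\frac1\xi.
\]
The derivative $h'$ is concave, and
\[
h'(1/3)>0,\qquad0<h'(0.854)<0.009,\qquad h'(0.855)<0.
\]
Also $h''<0$ on $[0.854,0.855]$. Hence $\max h<h(0.854)+10^{-5}<4.28924$, and $\gamma_3>36/4.28924>8.393$.

For the upper bound we have to find a dense box for every weighting.

\begin{proposition}\label{p:box}
Let $a$ be a weighting of size $r$ and let $0\leq k\leq r/2$. Let $J$ be the box formed by the $r-k$ lightest vertices of each factor, with ties broken arbitrarily. Then
\[
|J\setminus P(a)|\leq\frac{(2r-3k)^3}{12}+\frac{3k^3}4+O(r^2).
\]
\end{proposition}

Taking $r=8k$, we obtain
\[
|P(a)\cap J|\geq\Big(343-\frac{2197}{12}-\frac34\Big)k^3-O(k^2)=\frac{955}6k^3-O(k^2),
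\]
while $\|J\|=21k$. By Lemma \ref{l:limit}, $\rho$ is the limit of $\rho(r)/r^2$. Hence $\rho\geq955/8064$, that is, $\gamma_3\leq8064/955<8.444$.

It remains to prove Proposition \ref{p:box}. We begin with a lemma about points in a triangle. Let $Y$ be a family of $\nu$ points $y=(y_1,y_2,y_3)$ with $y_f\geq0$ and $y_1+y_2+y_3=1$. Call $(x,y,z)\in Y^3$ \emph{small} if $x_1+y_2+z_3<1$. For each $f$, order $Y$ by increasing $f$-th coordinate, with ties broken arbitrarily. For $\{f,g,h\}=\{1,2,3\}$, let $Z_f(y)$ be the set of points $z$ that precede $y$ in the $f$-th order and satisfy
\[
y_g+z_h>1\quad\text{or}\quad z_g+y_h>1.
\]

\begin{lemma}\label{l:triangle}
The number of small triples is at most
\[
4\binom\nu3-\sum_{f=1}^3\sum_{y\in Y}\binom{|Z_f(y)|}2+3\nu^2.
\]
\end{lemma}

\begin{proof}
At most $3\nu^2$ triples have a repeated point. Consider three distinct members of $Y$. Say that this set is \emph{$f$-marked with root $y$} if it contains $y$ and its other two members lie in $Z_f(y)$. For a given $f$ the root is unique. It suffices to show that a set which is marked for $j$ values of $f$ has at most $4-j$ small orderings.

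\textbf{Case 1.} There is no mark. The six orderings form two classes of cyclic shifts, and in each class the three sums add up to $3$. So each class has at most two small orderings.

\textbf{Case 2.} There is exactly one mark. Say the set $\{y,z,z'\}$ is $3$-marked with root $y$. Since $z\in Z_3(y)$, one ordering that ends with $z'$ is not small. In the same way, one ordering that ends with $z$ is not small. The sums for $(z,z',y)$ and $(z',z,y)$ add up to $2-z_3-z_3'+2y_3\geq2$, so one of these two is not small either.

\textbf{Case 3.} There are at least two marks. Say the set is $3$-marked with root $y$ and $2$-marked with root $y'$. Suppose $y\neq y'$. Then $y_2\leq y_2'$ and $y_3'\leq y_3$, so $y_1'+y_2\leq1$ and $y_1+y_3'\leq1$. The conditions $y'\in Z_3(y)$ and $y\in Z_2(y')$ therefore give $y_1+y_2'>1$ and $y_1'+y_3>1$. Adding these gives $(y_1+y_3)+(y_1'+y_2')>2$, which is impossible. Thus any two marks have the same root.

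Let $z$ be either of the other two members. Then $z_2\leq y_2$ and $z_3\leq y_3$, so the two marks force
\[
z_1+y_2>1\quad\text{and}\quad z_1+y_3>1.
\]
Hence none of the four orderings that do not begin with $y$ is small. Moreover $z_1>y_1$, so $y$ cannot be the root of a third mark.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:box}]
Let $\alpha_f$ be the largest weight in $J_f$, and let $\tau=\alpha_1+\alpha_2+\alpha_3$. If $\tau\leq0$, then $J\subset P(a)$ and we are done. Otherwise, attach to each index $i$ the point with coordinates $(\alpha_f-a^f_i)/\tau$ for $f=1,2,3$. These coordinates add up to $1$. Call the $f$-th coordinate \emph{kept} if $i\in J_f$. Kept coordinates are non-negative and the others are non-positive, so the kept coordinates of a point add up to at least $1$. An element of $J$ lies outside $P(a)$ exactly when its three kept coordinates have sum less than $1$.

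If a point has only one kept coordinate, that coordinate is at least $1$ and occurs in no such element. We discard these points. Let $Y$ be the family of the $\nu$ remaining points, and let $R_f\subset Y$ consist of those whose $f$-th coordinate is not kept. The sets $R_f$ are disjoint. Put $m_f=|R_f|\leq k$ and $m=m_1+m_2+m_3$. Counting the kept coordinates gives $3(r-k)=(r-\nu)+3\nu-m$, that is,
\begin{equation}\label{e:cost}
2\nu-m=2r-3k.
\end{equation}

We now move the points of $Y$ into the triangle. Set each coordinate that is not kept to $0$, and scale down the kept coordinates of each point so that they add up to $1$. Then perturb the kept coordinates slightly, preserving their sum, so that they are all positive and $y_g+z_h\neq1$ for all $g,h$ and all distinct members $y,z$ of $Y$. These steps preserve every inequality saying that three kept coordinates have sum less than $1$. So $|J\setminus P(a)|$ is at most the number $N$ of small triples $(x,y,z)$ with $x\notin R_1$, $y\notin R_2$ and $z\notin R_3$.

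Let $\widehat N$ be the number of all small triples. For $\{f,g,h\}=\{1,2,3\}$, let $D_f$ be the number of pairs $(y,z)\in Y^2$ with $y_g+z_h<1$. All coordinates are now less than $1$, so inclusion and exclusion give
\[
N=\widehat N-\sum_fm_fD_f+\nu\sum_{f<g}m_fm_g-m_1m_2m_3.
\]
The inequalities $y_g+z_h>1$ and $z_g+y_h>1$ cannot both hold. Hence
\[
D_f\geq\nu^2-\nu-\sum_y|Z_f(y)|.
\]
Together with Lemma \ref{l:triangle}, this yields
\[
N\leq\frac23\nu^3-m\nu^2+\frac12m^2\nu-m_1m_2m_3-\frac12\sum_f\sum_y\big(m_f-|Z_f(y)|\big)^2+O(r^2).
\]
The $j$-th point $y$ in the $f$-th order has $|Z_f(y)|<j$. Using only the terms with $j\leq m_f$, we see that $\sum_y(m_f-|Z_f(y)|)^2\geq m_f^3/3-O(r^2)$. Therefore
\[
N\leq\frac{(2\nu-m)^3}{12}+\phi+O(r^2),\qquad\phi=\frac{m^3}{12}-m_1m_2m_3-\frac16\sum_fm_f^3.
\]
Finally,
\[
4\frac{\partial\phi}{\partial m_1}=(m_2-m_3)^2+m_1(2m_2+2m_3-m_1),
\]
which is non-negative when $m_1\leq\max(m_2,m_3)$. By symmetry, $\phi$ does not decrease when we raise the two smaller variables to $\mu=\max_fm_f$. So $\phi\leq3\mu^3/4\leq3k^3/4$, and the proposition follows from \eqref{e:cost}.
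\end{proof}

\begin{remark}
We do not know whether the term $3k^3/4$ in Proposition \ref{p:box} is needed. If it can be omitted, then the weighting of Lemma \ref{l:construction} is asymptotically optimal. In that case $\gamma_3=36/h(\xi_0)=8.3931\ldots$, where $\xi_0=0.854\ldots$ is a root of $30\xi^3-27\xi^2+1$.
\end{remark}

\section{Examples that need arcs}

We return to arbitrary $d\geq3$ and construct the tensors of Part (3) of Theorem \ref{t:main}. Let $m=\lfloor n/2\rfloor$. Write $\C^n=A_0\oplus A_1$, where $A_0$ is spanned by $e_1,\dots,e_m$ and $A_1$ by the remaining basis vectors. Let $\pi$ be the projection onto $A_1$ along $A_0$. Define a nilpotent endomorphism $E$ by $Ee_i=e_{m+i}$ for $i\leq m$ and $E|_{A_1}=0$.

Let $w_0\in V_n$ have entry $1$ at $(m+i,i,\dots,i)$ for $i\leq m$, and $0$ elsewhere. Let $W'\subset V_n$ be the subspace of all $w'$ such that
\begin{equation}\label{e:Wprime}
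w'(v^1,\dots,v^d)=0\quad\text{and}\quad\sum_{f=1}^dw'(v^1,\dots,Ev^f,\dots,v^d)=0
\end{equation}
for all $v^1,\dots,v^d\in A_0$. For $w'\in W'$, the tensor $w_0+w'$ has $d$ blocks that add up to $I_m$. Writing the unit tensor as a sum of generic tensors is also the device used in \cite{DMZ} to show that subrank is not additive.

\begin{proposition}\label{p:example}
For generic $w'\in W'$, the tensor $T=w_0+w'$ satisfies $\bQ(T)\geq m$ and $\QHM(T)\leq d\,(d^2n)^{1/(d-1)}$.
\end{proposition}

The first inequality holds for every $w'\in W'$. Indeed, for $v^1,\dots,v^d\in A_0$ we have
\[
T\big(\exp(tE)v^1,\dots,\exp(tE)v^d\big)=t\,I_m(v^1,\dots,v^d)+O(t^2).
\]
Let $\mu(t)$ act as the identity on $A_0$ and as $t^2$ on $A_1$. Then, as $t\to0$,
\[
t^{-1}\,T\big(\exp(tE)\mu(t)\,\cdot\,,\dots,\exp(tE)\mu(t)\,\cdot\,\big)\longrightarrow I_m.
\]
For the second inequality we need two lemmas. Call a system $u$ \emph{transverse} if $\pi$ is injective on the span of $u^f$ for at least one $f$.

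\begin{lemma}\label{l:surjective}
If $u$ is a transverse system of size $s$, then the map $W'\to V_s$, $w'\mapsto w'[u]$, is surjective.
\end{lemma}

\begin{proof}
Let $U_f$ be the span of $u^f$. By symmetry we may assume that $\pi$ is injective on $U_1$. We have to show that any $\omega\in U_1\otimes\dots\otimes U_d$ which is annihilated by $W'$ is zero. Write $E_f$ and $\pi_f$ for $E$ and $\pi$ acting on the $f$-th factor. By \eqref{e:Wprime},
\[
\omega=\omega_0+\sum_fE_f\omega_1\qquad\text{for some }\omega_0,\omega_1\in A_0^{\otimes d}.
\]
So $\pi_1\pi_2\omega=0$, and injectivity on $U_1$ gives $\pi_2\omega=0$. Since $\pi_2\omega=E_2\omega_1$, we get $\omega_1=0$. Then $\pi_1\omega=\pi_1\omega_0=0$, and hence $\omega=0$.
\end{proof}

\begin{lemma}\label{l:count}
Let $w'\in W'$ be generic. If $T=w_0+w'$ satisfies \eqref{e:HM} for a transverse system and a weighting of size $s$, then $s^{d-1}\leq d^2n$.
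\end{lemma}

\begin{proof}
Fix $s\leq n$ with $s^{d-1}>d^2n$, and fix one of the finitely many sets $P=P(a)\subset[s]^d$. The transverse systems of size $s$ form a variety of dimension at most $dsn$. For each of them, the vectors $w'$ satisfying \eqref{e:HM} form an affine subspace of $W'$ of codimension $|P|$, by Lemma \ref{l:surjective}. By Lemma \ref{l:weighting} we have $|P|\geq s^d/d>dsn$. So the union of these subspaces is not dense in $W'$.
\end{proof}

We can now finish the proof of Proposition \ref{p:example}. Let $r=\QHM(T)$, and take $u$ and $a$ as in Lemma \ref{l:HM}. Let $r_f$ be the dimension of the span of $\pi(u^f_1),\dots,\pi(u^f_r)$. For fixed $f$, choose $r_f$ indices $i$ for which the vectors $\pi(u^f_i)$ are independent. Restricting $u$ and $a$ to these indices gives a transverse system satisfying \eqref{e:HM}. Lemma \ref{l:count} then shows that
\[
r_f\leq(d^2n)^{1/(d-1)}.
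\]

It remains to show that $r\leq\sum_fr_f$. The integers $ra^f_i-\sum_ja^f_j$ are the weights of a one-parameter subgroup of $SL(r,\C)^d$ that takes $T[u]$ to $I_r$. So $T[u]$ is not unstable. On the other hand, $T$ vanishes on $A_0\times\dots\times A_0$. Hence $T[u]$ vanishes on a product $K_1\times\dots\times K_d$, where $K_f\subset\C^r$ has codimension $r_f$. Give $K_f$ the weight $-r_f$, and give a complement of $K_f$ the weight $r-r_f$. This defines a one-parameter subgroup of $SL(r,\C)^d$. In bases adapted to it, every nonzero entry of $T[u]$ has weight at least $r-\sum_fr_f$. Since $T[u]$ is not unstable, this number is not positive. Proposition \ref{p:example} follows.

\section{The case of maximal border subrank}

Finally we prove Part (4) of Theorem \ref{t:main}. The point is that the phenomenon of the previous section cannot occur when $r=n$.

\begin{lemma}\label{l:max}
If $\bQ(T)=n$, then $\QHM(T)=n$.
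\end{lemma}

\begin{proof}
There are $c_j\in\C^*$ and $h_j\in SL(n,\C)^d$ with $c_j\,h_j.T\to I_n$. Let $F$ be a homogeneous invariant of degree $D>0$ with $F(I_n)\neq0$. Then $c_j^DF(T)\to F(I_n)$, so a subsequence of the $c_j$ converges to some $c\neq0$. Thus the $SL(n,\C)^d$-orbit closure of $T$ contains the closed orbit of $c^{-1}I_n$. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kempf}, some one-parameter subgroup takes $T$ to a point of this closed orbit.
\end{proof}

For a regular weighting $a$ of size $n$, set
\[
\mathcal A_a=\{T:T_x=(I_n)_x\text{ for all }x\in P(a)\},\qquad L_a=\{T:T_x=0\text{ whenever }a(x)<0\}.
\]
By Lemmas \ref{l:HM} and \ref{l:max}, $X_n$ is the union of the finitely many sets $G.\mathcal A_a$. Rescaling the diagonal entries shows that $G.\mathcal A_a$ is dense in $G.L_a$.

Since $a$ is regular, the weights in each factor are distinct. They determine a Borel subgroup $B\subset G$ that preserves $L_a$, so
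\[
\dim G.L_a\leq d\binom n2+\dim L_a.
\]
Apply to $I_n$ the $d\binom n2$ root vectors that do not belong to $B$. We obtain the coordinate tensors indexed by $(j,\dots,j)[f\to i]$ with $a^f_i<a^f_j$. These are distinct because $d\geq3$, and they have negative weight. So they are independent modulo $L_a$, and the inequality above is an equality. As $\dim L_a=n^d-|P(a)|+n$, we conclude that
\begin{equation}\label{e:dimension}
\dim X_n=n^d+d\binom n2+n-\min_a|P(a)|,
\end{equation}
where $a$ runs over the regular weightings of size $n$.

Take $a^f_i=d^i$ for $f<d$, and $a^d_i=-(d-1)d^i$. This weighting is regular, and $P(a)$ consists of the $x$ with $x_f\leq x_d$ for all $f$. So $|P(a)|=\sum_{j=1}^nj^{d-1}$. Together with Lemma \ref{l:weighting}, this shows that the minimum in \eqref{e:dimension} is $n^d/d+O(n^{d-1})$, which gives the formula for general $d$.

For $d=3$ we use the count of \cite{Chang}. The set $P(a)$ contains the $n$ diagonal elements. For two distinct indices, the six triples that use exactly these indices form three pairs of opposite weight, so three of them lie in $P(a)$. For three distinct indices, each of the two cyclic classes meets $P(a)$. Hence
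\[
|P(a)|\geq n+3\binom n2+2\binom n3=\sum_{j=1}^nj^2,
\]
and the weighting above attains this bound. Substituting into \eqref{e:dimension} gives $\dim X_n=(2n^3+3n^2-2n)/3$. The proof of Theorem \ref{t:main} is complete.

\end{document}
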